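\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\G}{\mathcal G}\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}\newcommand{\R}{\mathcal R}
\newcommand{\s}{\mathcal S}\newcommand{\T}{\mathcal T}\newcommand{\U}{\mathcal U}
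\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}\newcommand{\EE}{\mathbb E}\newcommand{\FF}{\mathbb F}
\newcommand{\uB}{\underline{\B}}\newcommand{\uh}{\underline{\h}}
\newcommand{\uX}{\underline{\X}}\newcommand{\uY}{\underline{\Y}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\da}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\begin{document}

\title{Quasi-triangulated hearts of pairs of cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Yang and Zhou proved that the heart of a twin cotorsion pair on an extriangulated category is quasi-abelian. We replace the twin condition by a weaker one, being \emph{linked}, and prove that the heart is then quasi-triangulated in the sense of Mochizuki, Nakaoka and Ogawa. None of the three requirements for being linked can be omitted. We determine when the heart is $n$-truncated; in particular, it is exact if and only if the pair is twin. For categories with an $\infty$-categorical enhancement, we show that the hearts of linked pairs are precisely the intersections $\D_1^{\le0}\cap\D_2^{\ge0}$ for two $t$-structures with $\D_1^{\ge1}\subseteq\D_2^{\ge0}$. As applications, we extend the recent theorems on hereditary-like quotients and on hearts of $n$-cotorsion pairs.
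\end{abstract}
\maketitle

\section{Introduction}

Two classical constructions turn a triangulated category into an abelian one: the heart of a $t$-structure \cite{BBD} and the quotient by a cluster tilting subcategory \cite{KZ}. Nakaoka \cite{N1} recognized both as hearts of cotorsion pairs, and in \cite{N2} he extended the construction to twin cotorsion pairs. Liu and Nakaoka \cite{LN} carried it over to the extriangulated categories of Nakaoka and Palu \cite{NP}.

Their definition makes sense for any two cotorsion pairs $(\s,\T)$ and $(\U,\V)$ on an extriangulated category $(\B,\EE,\mathfrak s)$. Put $\W=\T\cap\U$ and
\begin{align*}
\B^-&=\{X\mid\text{there is an $\EE$-triangle }X\to W\to S\dashrightarrow\text{ with }W\in\W,\ S\in\s\},\\
\B^+&=\{Y\mid\text{there is an $\EE$-triangle }V\to W\to Y\dashrightarrow\text{ with }W\in\W,\ V\in\V\}.
\end{align*}
The \emph{heart} of $((\s,\T),(\U,\V))$ is the ideal quotient $\uh=(\B^-\cap\B^+)/\W$. The pair is \emph{twin} if $\s\subseteq\U$. In that case the heart is semi-abelian \cite{LN}, and Hassoun and Shah \cite{HS} gave sufficient conditions for it to be quasi-abelian. Liu, Yang and Zhou \cite[Theorem 1.2]{LYZ} then proved that it is always quasi-abelian, and that its natural exact structure consists of all kernel-cokernel pairs. Criteria for it to be integral or abelian are given in \cite{LYZ,LZ}.

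Two recent results lie outside the twin setting. Liu, Liu and Zhou \cite{LLZ} showed that $\B/\W$ is quasi-abelian for every hereditary-like subcategory $\W$. Mochizuki, Nakaoka and Ogawa \cite{MNO} introduced \emph{quasi-triangulated categories}, which include triangulated and quasi-abelian categories; the quasi-abelian ones are those with zero suspension functor. They proved that the heart of an $n$-cotorsion pair on a triangulated category is a quasi-triangulated category of a special kind, called abelian $n$-truncated.

The hearts of $n$-cotorsion pairs are also given by the formula above, but for pairs with the \emph{opposite} inclusion $\U\subseteq\s$ (see Section 6). This suggests that the structure of the heart does not come from an inclusion. We use the following condition instead.

\begin{defn}\label{linked}
A pair of cotorsion pairs $((\s,\T),(\U,\V))$ is \emph{linked} if
\begin{itemize}
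\item[(L1)] $\s\cap\T\subseteq\U$;
\item[(L2)] $\U\cap\V\subseteq\T$;
\item[(L3)] every morphism from an object of $\U$ to an object of $\T$ factors through $\T\cap\U$.
\end{itemize}
\end{defn}

Every twin cotorsion pair is linked. For triangulated subcategories, condition (L3) was studied by J{\o}rgensen and Kato \cite{JK}. Our first result needs no assumption on $\B$.

\begin{thm}[see Theorem \ref{main} and Examples \ref{ex1}, \ref{ex2}]\label{A}
The heart of a linked pair on an extriangulated category is quasi-triangulated. A sequence $A\to B\to C$ in the heart is a conflation if and only if it extends both to a right triangle and to a left triangle. The first assertion becomes false if any one of {\rm(L1)}, {\rm(L2)}, {\rm(L3)} is omitted.
\end{thm}

Example \ref{ex2} also shows that the most obvious common generalization of \cite{LYZ} and \cite{MNO}, to two nested $n$-cotorsion pairs, fails already for $n=2$.

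For a linked pair, each $S\in\s$ has an $\EE$-triangle $S\to W\to\Sigma S\dashrightarrow$ with $W\in\W$ and $\Sigma S\in\s$. The case $n=1$ of our second result is the theorem of \cite{LYZ} together with its converse.

\begin{thm}[see Theorem \ref{trunc} and Corollary \ref{twin}]\label{B}
The heart of a linked pair is $n$-truncated if and only if $\Sigma^{n-1}\s\subseteq\U$. In particular, it is an exact category if and only if the pair is twin, and then it is quasi-abelian and all kernel-cokernel pairs are conflations.
\end{thm}

We then identify the categories which occur. Call an extriangulated category \emph{topological} if it is equivalent to an extension closed subcategory of the homotopy category of a small stable $\infty$-category. Small exact categories and small algebraic triangulated categories are topological.

\begin{thm}[see Theorem \ref{real} and Corollary \ref{class}]\label{C}
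An extriangulated category is equivalent to the heart of a linked pair on a topological extriangulated category if and only if it is equivalent to $\D_1^{\le0}\cap\D_2^{\ge0}$ for two $t$-structures with $\D_1^{\ge1}\subseteq\D_2^{\ge0}$ on a topological triangulated category.
\end{thm}

Such intersections are hearts of intervals in the sense of \cite{AET}. That quasi-abelian categories have this form goes back to \cite{Sc,R,BV}. For enhanced abelian $n$-truncated categories the corresponding result is in \cite{St,P}, and an enhanced version of \cite{MNO} is announced in that paper. Theorem \ref{C} requires neither truncatedness nor any abelian condition.

The reflections used below come from \cite{N2,LN}, and the relative extriangulated structure comes from \cite{LYZ}. Pretriangulated structures on other subquotients were constructed in \cite{ZZ,N3,I}.

Section 2 fixes terminology. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 3, 4 and 5 respectively. Section 6 applies them to ideal quotients and to $n$-cotorsion pairs.

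\section{Preliminaries}

Throughout, $(\B,\EE,\mathfrak s)$ is an extriangulated category \cite[Definition 2.12]{NP}. Subcategories are full, additive and closed under isomorphisms, and ``direct summand'' means retract. For an $\EE$-triangle $A\to B\to C\da{\delta}$, the sequence
\[
\Hom(-,A)\to\Hom(-,B)\to\Hom(-,C)\xr{c\mapsto c^*\delta}\EE(-,A)\to\EE(-,B)\to\EE(-,C)
\]
and its dual are exact \cite[Corollary 3.12]{NP}. We use this without comment.

\begin{lem}[{\cite[Proposition 1.20]{LN}}]\label{po}
Let $A\xr{x}B\xr{y}C\da{\delta}$ be an $\EE$-triangle, let $f:A\to D$ be a morphism, and let $D\xr{d}E\xr{e}C$ realize $f_*\delta$. There is $g:B\to E$ with $gx=df$ and $eg=y$ such that
\[A\xr{\col{-f}{x}}D\oplus B\xr{(d\ g)}E\da{e^*\delta}\]
is an $\EE$-triangle.
\end{lem}

A \emph{cotorsion pair} $(\U,\V)$ consists of two subcategories closed under direct summands such that $\EE(\U,\V)=0$ and every $B\in\B$ has $\EE$-triangles $V\to U\to B\dashrightarrow$ and $B\to V'\to U'\dashrightarrow$ with $U,U'\in\U$ and $V,V'\in\V$. Each of $\U,\V$ is the $\EE$-orthogonal of the other, so both are extension closed.

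Let $\W$ be a subcategory. We write $\uB=\B/\W$, and denote its morphism groups by $\uHom$ and the class of $f$ by $\underline f$. Define
\begin{align*}
\EE^\W(C,A)&=\{\delta\in\EE(C,A)\mid w_*\delta=0\text{ for all }w:A\to W,\ W\in\W\},\\
\EE_\W(C,A)&=\{\delta\in\EE(C,A)\mid w^*\delta=0\text{ for all }w:W\to C,\ W\in\W\}.
\end{align*}
Thus $\delta\in\EE^\W$ if and only if every morphism from $A$ to $\W$ extends along the inflation of $\delta$. The subbifunctors $\EE^\W$, $\EE_\W$ and $\FF=\EE^\W\cap\EE_\W$ define extriangulated structures on $\B$ \cite[Propositions 3.16 and 3.19]{HLN}.

\begin{lem}\label{half}
For an $\EE^\W$-triangle $A\xr{x}B\to C\dashrightarrow$ and any $Z\in\B$, the sequence $\uHom(C,Z)\to\uHom(B,Z)\to\uHom(A,Z)$ is exact.
\end{lem}

\begin{proof}
Suppose $z:B\to Z$ satisfies $zx=w_2w_1$ with $w_1:A\to W$ and $W\in\W$. Write $w_1=w_3x$. Then $(z-w_2w_3)x=0$, so $z-w_2w_3$ factors through $C$.
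\end{proof}

A \emph{right triangulated category} has an endofunctor $\Sigma$ and right triangles $A\to B\to C\to\Sigma A$ satisfying Verdier's axioms, including the octahedral one, except that $\Sigma$ need not be invertible and triangles rotate only forwards \cite{BM}. Each $\Hom(-,Z)$ turns a right triangle into a long exact sequence. Hence a right triangle is determined up to isomorphism by its first morphism. Left triangulated categories are dual.

A \emph{pretriangulated category} \cite{BR} has a right and a left triangulated structure and an adjunction $\Sigma\dashv\Omega$, written $a\mapsto a^\flat$ for $a:A\to\Omega C'$, such that the following axiom and its dual hold.
\begin{itemize}
\item[(G)] Let $A\xr{f}B\xr{g}C\xr{h}\Sigma A$ be a right triangle and $\Omega C'\xr{k}A'\xr{x}B'\xr{y}C'$ a left triangle. If $a:A\to\Omega C'$ and $b:B\to A'$ satisfy $bf=ka$, there is $c:C\to B'$ with $cg=xb$ and $yc=a^\flat h$.
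\end{itemize}

\begin{defn}[{\cite[Section 1.2]{MNO}}]
Let $\A$ be a pretriangulated category with counit $\varepsilon:\Sigma\Omega\to1$, equipped with an extriangulated structure $\FF$. It is \emph{quasi-triangulated} if there are natural homomorphisms $\partial^+:\FF(C,A)\to\Hom(C,\Sigma A)$ and $\partial^-:\FF(C,A)\to\Hom(\Omega C,A)$ such that:
\begin{itemize}
\item[(Q1)] a conflation realizing $\delta$ is extended by $\partial^+\delta$ to a right triangle and by $\partial^-\delta$ to a left triangle;
\item[(Q2)] $\Sigma(\partial^-\delta)=-\partial^+\delta\circ\varepsilon_C$;
\item[(Q3)] the middle morphism of every right triangle is a deflation, and that of every left triangle is an inflation.
\end{itemize}
It is \emph{$n$-truncated} if $\Sigma^n=0$, equivalently $\Omega^n=0$. It is \emph{abelian $n$-truncated} if, moreover, the deflations are exactly the $f$ with $\Sigma^{n-1}f$ epic, and the inflations are exactly the $f$ with $\Omega^{n-1}f$ monic.
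\end{defn}

The second part of the next lemma is essentially remarked in \cite{MNO}.

\begin{lem}\label{largest}
Let $\A$ be quasi-triangulated.
\begin{itemize}
\item[(1)] A sequence $A\to B\to C$ is a conflation if and only if it extends to a right triangle and to a left triangle. So the class of conflations is the largest one allowed by {\rm(Q1)}.
\item[(2)] $\A$ is $1$-truncated if and only if its extriangulated structure is exact. In this case $\A$ is quasi-abelian, and the conflations are the kernel-cokernel pairs.
\end{itemize}
\end{lem}

\begin{proof}
(1) Necessity is (Q1). If both extensions exist, (Q3) gives a conflation $K\to B\to C$. By (Q1) and the uniqueness of left triangles, it is isomorphic to $A\to B\to C$.

(2) If $\Sigma=\Omega=0$, the right and left triangles are the cokernel and kernel sequences. By (1), the conflations are the kernel-cokernel pairs, and they form an exact structure by \cite[Corollary 3.18]{NP}. Kernels are inflations by (Q3), hence are stable under pushout. Dually cokernels are stable under pullback, so $\A$ is quasi-abelian. Conversely, the left triangle $\Omega C\to\Omega C\to0\to C$ shows that $\Omega C\to0$ is an inflation. If inflations are monic, then $\Omega C=0$.
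\end{proof}

\section{The hearts are quasi-triangulated}

We first isolate the properties of $(\B^-,\W,\B^+)$ that the proof uses.

\begin{defn}
Let $\X,\W,\Y$ be subcategories closed under direct summands, with $\W\subseteq\X\cap\Y$. We call $(\X,\W,\Y)$ a \emph{heart triple} if the following hold.
\begin{itemize}
\item[(H1)] $\X$ is closed under $\EE^\W$-extensions, and each $X\in\X$ has an $\EE^\W$-triangle $X\to W^X\to\Sigma X\da{\alpha_X}$ with $W^X\in\W$ and $\Sigma X\in\X$.
\item[(H2)] $\Y$ is closed under $\EE_\W$-extensions, and each $Y\in\Y$ has an $\EE_\W$-triangle $\Omega Y\to W_Y\to Y\da{\omega_Y}$ with $W_Y\in\W$ and $\Omega Y\in\Y$.
\item[(H3)] Each $X\in\X$ has an $\EE^\W$-triangle $U\to X\oplus W\to Y\dashrightarrow$ with $W\in\W$, $Y\in\Y$, $U\in\X$ and $\uHom(U,\Y)=0$.
\item[(H4)] Each $Y\in\Y$ has an $\EE_\W$-triangle $X\to Y\oplus W\to T\dashrightarrow$ with $W\in\W$, $X\in\X$, $T\in\Y$ and $\uHom(\X,T)=0$.
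\end{itemize}
Its \emph{heart} is $\uh=\h/\W$, where $\h=\X\cap\Y$.
\end{defn}

The definition is self-dual. Fix a heart triple and the triangles in (H1) and (H2). The subcategory $\h$ is closed under $\FF$-extensions, and the objects of $\W$ are projective-injective for $\FF$. By \cite[Proposition 3.30]{NP}, $\uh$ is extriangulated, with extension groups $\FF(C,A)$ and with the images of $\FF$-triangles as conflations.

Let $\delta\in\EE^\W(C,A)$ with $A\in\X$. It is killed by $A\to W^A$, so $\delta=h^*\alpha_A$ for some $h:C\to\Sigma A$. Two choices of $h$ differ by a morphism through $W^A$, so the class $h_\delta:=\underline h$ is well defined. Dually, $\delta\in\EE_\W(C,A)$ with $C\in\Y$ equals $k_*\omega_C$ for some $k:\Omega C\to A$, with a well-defined class $k_\delta$.

\begin{lem}\label{cone}
If $A\xr{x}B\to C\da{\delta}$ is an $\EE^\W$-triangle with $A,B\in\X$, then $C\in\X$.
\end{lem}

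\begin{proof}
As $\delta=h^*\alpha_A$, the dual of Lemma \ref{po} gives a triangle $B\to C\oplus W^A\to\Sigma A\da{x_*\alpha_A}$, which lies in $\EE^\W$. Hence $C\oplus W^A\in\X$.
\end{proof}

The extriangulated category $(\X,\EE^\W)$ has enough injectives, namely $\W$. Its stable category $\uX$ is therefore right triangulated \cite[Proposition 3.6]{T}. The functor $\Sigma$ acts on $f:A\to B$ by $(\Sigma f)^*\alpha_B=f_*\alpha_A$. The right triangles are the sequences isomorphic to
\[A\to B\to C\xr{h_\delta}\Sigma A\]
for an $\EE^\W$-triangle $A\to B\to C\da{\delta}$ in $\X$. (Some sources use $-h_\delta$ throughout, which does not affect the axioms.) By Lemma \ref{half} and rotation, $\uHom(-,Z)$ gives a long exact sequence for \emph{every} $Z\in\B$. Dually, $\uY$ is left triangulated, with triangles $\Omega C\xr{k_\delta}A\to B\to C$.

\begin{lem}\label{adj}
For $X\in\X$ and $Y\in\Y$, the equation
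\begin{equation}\label{flat}
(a^\flat)^*\omega_Y=-a_*\alpha_X
\end{equation}
defines a natural isomorphism $\uHom(X,\Omega Y)\cong\uHom(\Sigma X,Y)$, $a\mapsto a^\flat$. Axiom {\rm(G)} and its dual hold in $\uB$ for every right triangle of $\uX$ and every left triangle of $\uY$.
\end{lem}

\begin{proof}
The extension $a_*\alpha_X$ lies in $\EE^\W$, so it is killed by $\Omega Y\to W_Y$. Hence $a^\flat$ exists, and it is unique modulo $\W$. If $\underline a=0$, then $a_*\alpha_X=0$, so the map is defined on classes. The dual argument gives its inverse. Naturality follows by substituting the defining equations of $\Sigma f$ and $\Omega g$ in \eqref{flat}.

For (G), let the two triangles come from
\[A\xr{f}B\xr{g}C\da{h^*\alpha_A}\qquad\text{and}\qquad A'\xr{x}B'\xr{y}C'\da{k_*\omega_{C'}},\]
and suppose $\underline{bf}=\underline{ka}$. Morphisms from $A$ to $\W$ extend along $f$. So we may change $b$ within its class to get $bf=ka$. For the same reason $ja=b_1f$ for some $b_1$, where $j:\Omega C'\to W_{C'}$ is the inflation. Lemma \ref{po} gives an $\EE$-triangle
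\[\Omega C'\xr{\col{-k}{j}}A'\oplus W_{C'}\xr{(x\ t)}B'\da{y^*\omega_{C'}}.\]
Apply (ET3) to $-a$ and $\col{b}{-b_1}$. We obtain $c:C\to B'$ with $cg=xb-tb_1$ and
\[(yc)^*\omega_{C'}=-a_*h^*\alpha_A=(a^\flat h)^*\omega_{C'}.\]
Thus $\underline{cg}=\underline{xb}$ and $\underline{yc}=\underline{a^\flat h}$. The dual axiom follows because \eqref{flat} is self-dual.
\end{proof}

\begin{lem}\label{refl}
The inclusion $\uh\to\uX$ has a left adjoint $L$. Its unit $\lambda_X:X\to LX$ induces bijections $\uHom(LX,Z)\to\uHom(X,Z)$ for all $Z\in\Y$. The natural morphism $\theta_X=L\Sigma\lambda_X:L\Sigma X\to L\Sigma LX$ is invertible.
\end{lem}

\begin{proof}
In (H3) we have $Y\in\h$ by Lemma \ref{cone}, and we get a right triangle $U\to X\to Y\to\Sigma U$. For $Z\in\Y$, both $\uHom(U,Z)$ and $\uHom(\Sigma U,Z)\cong\uHom(U,\Omega Z)$ vanish. So we may take $LX=Y$.

It follows that, for a morphism $s$ of $\uX$, $Ls$ is invertible if and only if $\uHom(s,Z)$ is bijective for all $Z\in\Y$. By Lemma \ref{adj}, this property passes from $s$ to $\Sigma s$. Take $s=\lambda_X$.
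\end{proof}

We choose $L$ to be the identity on $\uh$. Dually, $\uh\to\uY$ has a right adjoint $R$ with counit $\rho$. Put $\Sigma_\h=L\Sigma$ and $\Omega_\h=R\Omega$ on $\uh$. For $A,C\in\h$ we have
\[\uHom(A,\Omega_\h C)\cong\uHom(A,\Omega C)\cong\uHom(\Sigma A,C)\cong\uHom(\Sigma_\h A,C),\]
so $\Sigma_\h\dashv\Omega_\h$. A \emph{right triangle of $\uh$} is a sequence isomorphic to
\begin{equation}\label{rt}
A\xr{f}B\xr{\lambda_Cg}LC\xr{Lh}\Sigma_\h A,
\end{equation}
where $A\xr{f}B\xr{g}C\xr{h}\Sigma A$ is a right triangle of $\uX$ with $A,B\in\h$. Left triangles are defined dually.

\begin{prop}\label{pre}
These data make $\uh$ pretriangulated.
\end{prop}

\begin{proof}
We claim that for \emph{any} right triangle $A\xr{f}B\xr{g}C\xr{h}\Sigma A$ of $\uX$, the sequence
\[LA\xr{Lf}LB\xr{Lg}LC\xr{\theta_ALh}\Sigma_\h LA\]
is a right triangle of $\uh$. Complete $Lf$ to a right triangle $LA\to LB\to C'\to\Sigma LA$ of $\uX$, and complete $(\lambda_A,\lambda_B)$ to a morphism of triangles with third component $c:C\to C'$. By the five lemma, $\uHom(c,Z)$ is bijective for all $Z\in\Y$. So $Lc$ is invertible, which proves the claim.

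Every morphism of $\uh$, including an identity or a zero morphism, has a triangle \eqref{rt}, and the trivial triangles are of this form. To complete a commutative square between two triangles \eqref{rt}, complete it in $\uX$ and apply $L$. To rotate \eqref{rt}, rotate in $\uX$ and use the claim. These axioms already imply that a right triangle of $\uh$ is determined by its first morphism. For the octahedral axiom, we may therefore form the octahedron of two composable morphisms of $\uh$ in $\uX$ and apply $L$. The claim and the naturality of $\theta$ show that the result is an octahedron in $\uh$. So $\uh$ is right triangulated, and dually it is left triangulated.

For (G), consider \eqref{rt} and a left triangle $\Omega_\h C'\xr{Rk}RA'\xr{x\rho}B'\xr{y}C'$. Suppose $bf=(Rk)a$. Lemma \ref{adj}, applied to $\rho a$ and $\rho b$, gives $c:C\to B'$ with $cg=x\rho b$ and $yc=(\rho a)^\flat h$. Write $c=c'\lambda_C$. The adjoint $a':\Sigma_\h A\to C'$ of $a$ satisfies $a'\lambda_{\Sigma A}=(\rho a)^\flat$. Hence $yc'\lambda_C=a'(Lh)\lambda_C$, so $yc'=a'Lh$, and $c'$ is the required morphism. The other axiom is dual.
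\end{proof}

The next proof adapts the construction in \cite[Theorem 3.9]{LYZ}. Part (2) corresponds to the factorization that \cite[Section 1.2]{MNO} establishes in any quasi-triangulated category.

\begin{prop}\label{fact}
Let $f:A\to B$ be a morphism in $\h$.
\begin{itemize}
\item[(1)] The middle morphism of the right triangle of $\uh$ on $\underline f$ is a deflation.
\item[(2)] We have $\underline f=\underline i\,\underline u$, where $\underline i$ is an inflation of $\uh$, and $u$ occurs in an $\EE^\W$-triangle $A\xr{u}K'\to U'\dashrightarrow$ with $K'\in\h$, $U'\in\X$ and $\uHom(U',\Y)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{po} gives an $\EE^\W$-triangle $A\to B\oplus W^A\xr{g}C\dashrightarrow$ whose inflation has first component $f$. By Lemma \ref{cone}, $C\in\X$. Take $U\to C\oplus W\xr{e}LC\dashrightarrow$ as in (H3). Put $B_1=B\oplus W^A\oplus W$ and $q=e(g\oplus1_W)$. Under the isomorphism $B_1\cong B$ in $\uB$, the class $\underline q$ is the middle morphism of \eqref{rt}.

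The axiom (ET4)$^{\rm op}$ for $\EE^\W$ gives $\EE^\W$-triangles
\[K\xr{k}B_1\xr{q}LC\da{\delta},\qquad A\xr{u_1}K\to U\dashrightarrow\]
with $\underline{ku_1}=\underline f$. In particular $K\in\X$. Let $w:W_{LC}\to LC$ be the deflation from (H2), and realize $w^*\delta\in\EE^\W$ by $K\xr{u_2}K'\to W_{LC}$. Then $K'\in\X$. The dual of Lemma \ref{po} gives $i:K'\to B_1$ with $iu_2=k$ and an $\EE$-triangle
\begin{equation}\label{conf}
K'\xr{\col{*}{i}}W_{LC}\oplus B_1\xr{(w\ q)}LC\da{(u_2)_*\delta}.
\end{equation}
It lies in $\EE^\W$ because $\delta$ does. It lies in $\EE_\W$ because every morphism from $\W$ to $LC$ factors through $w$. By the dual of Lemma \ref{cone}, $K'\in\Y$. So \eqref{conf} is an $\FF$-triangle in $\h$. This proves (1), and shows that $\underline i$ is an inflation.

By (ET4), $u=u_2u_1$ is an $\EE^\W$-inflation whose cone $U'$ occurs in an $\EE^\W$-triangle $U\to U'\to W_{LC}\dashrightarrow$. Thus $U'\in\X$, and $\uHom(U',\Y)=0$ by Lemma \ref{half}.
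\end{proof}

\begin{thm}\label{triple}
The heart of a heart triple is quasi-triangulated.
\end{thm}

\begin{proof}
For $A,C\in\h$ and $\delta\in\FF(C,A)$, set $\partial^+\delta=\lambda_{\Sigma A}h_\delta$ and $\partial^-\delta=k_\delta\rho$, where $\rho=\rho_{\Omega C}$. These maps are additive and natural, by the uniqueness of $h_\delta$ and $k_\delta$. Axiom (Q1) holds by the definition of the triangles, and (Q3) is Proposition \ref{fact}(1) and its dual.

For (Q2), choose representatives with $\delta=h^*\alpha_A=k_*\omega_C$. By \eqref{flat},
\[(h\rho^\flat)^*\alpha_A=k_*(\rho^\flat)^*\omega_C=-(k\rho)_*\alpha_{\Omega_\h C}.\]
Hence $h_\delta\rho^\flat=-\Sigma(k_\delta\rho)$ in $\uX$. Apply $L$, and note that $Lh_\delta=\partial^+\delta$ and $L\rho^\flat=\varepsilon_C$.
\end{proof}

We return to cotorsion pairs, with $\W=\T\cap\U$. Every morphism from $S\in\s$ to $\T$ factors through $\s\cap\T$: in a triangle $S\to T'\to S'\dashrightarrow$ with $T'\in\T$ and $S'\in\s$, we have $T'\in\s$ and $\EE(S',\T)=0$. Together with the dual statement, this shows that a linked pair satisfies
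\begin{equation}\label{van}
\uHom(\s,\T)=\uHom(\U,\T)=\uHom(\U,\V)=0.
\end{equation}

A twin pair is linked. Indeed, (L1) and (L2) follow from $\s\subseteq\U$ and $\V\subseteq\T$. For $U\in\U$, a triangle $U\to T'\to S'\dashrightarrow$ as above has $T'\in\W$, which gives (L3).

\begin{lem}\label{orth}
For a linked pair,
\[\B^-=\{X\mid\uHom(X,\T)=0\},\qquad\B^+=\{Y\mid\uHom(\U,Y)=0\}.\]
In particular $\s,\U\subseteq\B^-$ and $\T,\V\subseteq\B^+$. If $X\in\B^-$, then $T\in\W$ in every $\EE$-triangle $X\xr{t}T\to S\dashrightarrow$ with $T\in\T$ and $S\in\s$.
\end{lem}

\begin{proof}
If $X\in\B^-$, morphisms from $X$ to $\T$ extend along its inflation into $\W$, since $\EE(\s,\T)=0$. Conversely, suppose $\uHom(X,\T)=0$ and take any triangle as in the statement. Write $t=wa$ with $a:X\to W$ and $W\in\W$. Since $\EE(S,W)=0$, we have $a=bt$ for some $b$. Then $1_T-wb$ factors through a morphism $S\to T$, which vanishes in $\uB$ by \eqref{van}. So $T\in\W$ and $X\in\B^-$. The description of $\B^+$ is dual, and the inclusions follow from \eqref{van}.
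\end{proof}

\begin{thm}\label{main}
For a linked pair, $(\B^-,\W,\B^+)$ is a heart triple. Hence its heart is quasi-triangulated, with conflations as described in Lemma \ref{largest}(1). Moreover, $X\in\B^-$ satisfies $LX=0$ if and only if $X\in\U$.
\end{thm}

\begin{proof}
By Lemmas \ref{orth} and \ref{half}, $\B^-$ contains $\W$ and is closed under direct summands and $\EE^\W$-extensions. A triangle $X\to W\to S\dashrightarrow$ as in the definition of $\B^-$ lies in $\EE^\W$, because $\EE(\s,\W)=0$, and $S\in\B^-$. This proves (H1).

For $X\in\B^-$, take $V\to U\xr{u}X\da{\delta}$ with $V\in\V$ and $U\in\U$. As $U\in\B^-$, there is a triangle $U\to W\to S\da{\alpha}$ with $W\in\W$ and $S\in\s$. By (ET4) we get $\EE$-triangles
\[V\to W\to Y\da{\omega},\qquad X\xr{d}Y\xr{e}S\da{u_*\alpha},\qquad\text{with }d^*\omega=\delta.\]
So $Y\in\B^+$. Lemma \ref{po} gives $U\to X\oplus W\to Y\da{e^*\alpha}$, which lies in $\EE^\W$. Since $\uHom(\U,\B^+)=0$, this proves (H3), with $\lambda_X=\underline d$. Conditions (H2) and (H4) are dual.

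If $X\in\U$, then $\uHom(X,\B^+)=0$, so $LX=0$. If $LX=0$, then $Y\in\W$, so $\omega\in\EE(\W,\V)=0$. Then $\delta=0$, and $X$ is a direct summand of $U$.
\end{proof}

In a quasi-triangulated category, every morphism has a weak cokernel which is a deflation. The following hearts lack this property, so they admit no quasi-triangulated structure. In both examples $k$ is a field, $\B=D^b(\operatorname{mod}\Lambda)$, and $(D^{\le0},D^{\ge0})$ is the standard $t$-structure. We will have $\W=0$, so the heart is the extension closed subcategory $\s[-1]\cap\V[1]$.

\begin{exm}\label{ex1}
Let $\Lambda=k[x]/(x^2)$, $\s=\add\Lambda[1]$, $\T=\{X\mid H^0X=0\}$ and $(\U,\V)=(0,\B)$. The cone of a morphism from a free module to $X$ which is surjective on $H^0$ lies in $\T$, so $(\s,\T)$ is a cotorsion pair. Conditions (L2) and (L3) hold.

The heart is $\add\Lambda$, and its deflations split. A split epimorphism $\Lambda\to Q$ which kills $x$ has $Q=0$. It is not a weak cokernel of $x$, because $x^2=0\ne x$. So (L1) cannot be omitted. Passing to the opposite category shows the same for (L2).
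\end{exm}

\begin{exm}\label{ex2}
Let $\Lambda$ be the radical square zero algebra of the quiver with arrows $1\to2$, $2\to3$ and $2\to4$. We view modules as representations $M=(M_i)$, with simples $S_i$ and projectives $P_i$. The tilting complex $S_1\oplus S_2[1]\oplus S_3[2]\oplus S_4[2]$ shows that $\B$ is the derived category of a Dynkin quiver of type $D_4$. Let
\[G=(P_4\xr{f}P_2\xr{g}P_1)\qquad\text{in degrees }-1,0,1,\]
with $f,g\neq0$. Then $H^1G=S_1$. For a module $M$, the complex $\mathbf{R}\!\Hom(G,M)$ is $M_1\to M_2\to M_4$ in degrees $-1,0,1$.

Let $\U$ be the closure of $\{G\}\cup D^{\le-2}$ under $[1]$, extensions and direct summands. It is contravariantly finite, since each object of $\B$ receives non-zero morphisms from only finitely many indecomposables. So it is an aisle \cite{KV}, with coaisle $\U^\perp=\{Y\mid\Hom(\U,Y)=0\}$. Put $\V=\U^\perp[-1]$ and $(\s,\T)=(D^{\le-1},D^{\ge1})$. Then $\s\cap\T=\U\cap\V=0$, so (L1) and (L2) hold.

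Each $U\in\U$ lies in $D^{\le1}$ and has $H^1U\in\add S_1$. Hence $\W\subseteq\add S_1[-1]$. But $S_3[1]\in\U^\perp$ and $\operatorname{Ext}^2(S_1,S_3)\ne0$, so $S_1[-1]\notin\U$. Thus $\W=0$, and the heart is $\h=D^{\le0}\cap\U^\perp$. The formula for $\mathbf{R}\!\Hom(G,M)$ shows that it contains $P_4$, $P_2$ and $P_1$.

Suppose that a deflation $q:P_2\to Q$ of $\h$ is a weak cokernel of $f$. Its cocone lies in $D^{\le0}$, so $M=H^0Q$ is a quotient of $P_2/P_4$. Since $g\ne0$ factors through $q$, we have $M\ne0$. Therefore $M_1=M_4=0$ and $M_2=k$, which gives $\Hom(G,M)\ne0$. As $\Hom(G,D^{\le-2})=0$, the map $\Hom(G,Q)\to\Hom(G,M)$ is surjective. This contradicts $Q\in\U^\perp$. So (L3) cannot be omitted.

Note that $(D^{\le-2},D^{\ge1})$ and $(\U,\U^\perp[-2])$ are $2$-cotorsion pairs (see Example \ref{ncot}), and that $D^{\le-2}\subseteq\U$. Thus the heart $D^{\le0}\cap\U^\perp$ of two nested $2$-cotorsion pairs need not be quasi-triangulated.
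\end{exm}

Being linked is not necessary for an individual heart to be quasi-triangulated: with $\Lambda=k$ in Example \ref{ex1}, the heart is $\operatorname{mod}k$.

\section{Truncated hearts}

In this section $((\s,\T),(\U,\V))$ is linked and $n\ge1$. We choose the triangles in (H1) and (H2) so that $\Sigma X\in\s$ and $\Omega Y\in\V$.

\begin{lem}\label{through}
Every morphism $f:S\to Y$ with $S\in\s$ and $Y\in\B^+$ factors in $\uB$ through $\Sigma X$ for some $X\in\B^-$.
\end{lem}

\begin{proof}
Take $\Omega Y\to T\to S'\da{\sigma}$ with $T\in\T$ and $S'\in\s$. Since $\EE(S,T)=0$, we have $f^*\omega_Y=s^*\sigma$ for some $s:S\to S'$. Since $\EE(S',W_Y)=0$, we have $\sigma=g^*\omega_Y$ for some $g:S'\to Y$. So $(f-gs)^*\omega_Y=0$, and $\underline f=\underline{gs}$.

By Lemma \ref{orth}, $T\in\B^+$. The composite of deflations $W_T\to T\to S'$ gives a triangle $X\to W_T\to S'\dashrightarrow$. Then $X\in\B^-$, and $S'\cong\Sigma X$ in $\uB$.
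\end{proof}

\begin{thm}\label{trunc}
The heart is $n$-truncated if and only if $\Sigma^{n-1}\s\subseteq\U$.
\end{thm}

\begin{proof}
By Lemma \ref{refl}, $\Sigma_\h^nLX\cong L\Sigma^nX$ for $X\in\B^-$. By Theorem \ref{main}, the heart is therefore $n$-truncated if and only if $\Sigma^n\B^-\subseteq\U$. This inclusion follows from $\Sigma^{n-1}\s\subseteq\U$, because $\Sigma\B^-\subseteq\s$.

Conversely, assume $\Sigma^n\B^-\subseteq\U$, and let $S\in\s$ and $Z\in\B^+$. For all $X\in\B^-$ we have $\uHom(\Sigma X,\Omega^{n-1}Z)\cong\uHom(\Sigma^nX,Z)=0$. Lemma \ref{through} now gives
\[\uHom(\Sigma^{n-1}S,Z)\cong\uHom(S,\Omega^{n-1}Z)=0.\]
Hence $L\Sigma^{n-1}S=0$, that is, $\Sigma^{n-1}S\in\U$.
\end{proof}

Taking $n=1$ and using Lemma \ref{largest}(2), we obtain the following.

\begin{cor}\label{twin}
For a linked pair, the following are equivalent.
\begin{itemize}
\item[(1)] The pair is twin.
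\item[(2)] The extriangulated structure of the heart is exact.
\item[(3)] The heart is quasi-abelian, and its conflations are the kernel-cokernel pairs.
\end{itemize}
\end{cor}

The last step of the next proof follows \cite[Theorem 4.5]{LYZ}.

\begin{prop}\label{abelian}
Suppose that
\[\s=\{X\in\B^-\mid\Sigma^{n-1}X\in\U\}\qquad\text{and}\qquad\V=\{Y\in\B^+\mid\Omega^{n-1}Y\in\T\}.\]
Then the heart is abelian $n$-truncated.
\end{prop}

\begin{proof}
The heart is $n$-truncated by Theorem \ref{trunc}. By the long exact sequence, it follows that $\Sigma_\h^{n-1}g$ is epic for every deflation $g$.

Conversely, let $f:A\to B$ be a morphism in $\h$ with $\Sigma_\h^{n-1}\underline f$ epic. After adding $W^A$ to $B$, we have an $\EE^\W$-triangle $A\xr{f}B\xr{g}C\da{\delta}$. For $Z\in\h$, the sequence
\[0=\uHom(\Sigma^nA,Z)\to\uHom(\Sigma^{n-1}C,Z)\to\uHom(\Sigma^{n-1}B,Z)\to\uHom(\Sigma^{n-1}A,Z)\]
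is exact, and its last map is injective. So $\Sigma^{n-1}C\in\U$, and $C\in\s$ by hypothesis.

Let $w:W_B\to B$ be the deflation from (H2). By (ET4)$^{\rm op}$, there are a triangle $K\to W_B\xr{gw}C\da{\alpha}$ and a morphism $k:K\to A$ with $k_*\alpha=\delta$. Thus $K\in\B^-$ and $\alpha\in\EE^\W$. Lemma \ref{po} gives
\[K\to A\oplus W_B\xr{(f\ *)}B\da{g^*\alpha}.\]
This triangle lies in $\EE^\W$. It lies in $\EE_\W$ because morphisms from $\W$ to $B$ factor through $w$, and $w^*g^*\alpha=0$. So $K\in\B^+$ by the dual of Lemma \ref{cone}, and $\underline f$ is a deflation. The statement for inflations is dual.
\end{proof}

\section{Hearts and pairs of $t$-structures}

In this section $\B$ is an extension closed subcategory of the homotopy category $\C$ of a small stable $\infty$-category $\mathscr C$, and $(\X,\W,\Y)$ is a heart triple in $\B$. For subcategories of a triangulated category, $\M*\M'$ consists of the objects $X$ with a triangle $M\to X\to M'\to M[1]$, where $M\in\M$ and $M'\in\M'$.

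We use Klemenc's stable hull \cite[Theorem 1]{K}. Let $\mathscr H$ be a small exact $\infty$-category. Let $\mathscr P$ be the stable $\infty$-category generated by the representable objects among the additive presheaves of spectra on $\mathscr H$, where a representable presheaf takes connective values. Let $\mathscr K$ be the Verdier quotient of $\mathscr P$ by the total cofibres of the exact sequences. Then $\mathscr H\to\mathscr K$ is fully faithful, preserves and reflects exact sequences, and has extension closed image. Every exact functor from $\mathscr H$ to a stable $\infty$-category extends to $\mathscr K$.

\begin{lem}\label{hull}
There are a topological triangulated category $\K$ containing $\h$ as a full subcategory and a triangle functor $F:\K\to\C$, equal to the identity on $\h$, with the following properties for $A,C\in\h$.
\begin{itemize}
\item[(a)] $F$ is bijective on $\Hom_\K(A[j],C)$ for $j\ge0$. It identifies $\Hom_\K(C,A[1])$ with $\FF(C,A)$, and $\FF$-triangles in $\h$ are triangles of $\K$.
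\item[(b)] $\Hom_\K(\W,C[i])=0=\Hom_\K(A,\W[i])$ for $i>0$.
\item[(c)] $\K=\bigcup_{m\ge0}\h[-m]*\cdots*\h[m]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathscr H\subseteq\mathscr C$ be the full subcategory on $\h$. Call a cofibre sequence of $\mathscr C$ exact if it gives an $\FF$-triangle in $\h$. We check that $\mathscr H$ is an exact $\infty$-category.

Split sequences are exact, and inflations compose because $(\h,\FF)$ is extriangulated. The pushout in $\mathscr C$ of an inflation along a morphism of $\mathscr H$ realizes some $f_*\delta\in\FF$, so it is an inflation of $\mathscr H$. Consider the pushout of an inflation $A\to B$ along a deflation $A\to A'$ with fibre $K$. It is also a pullback. The resulting morphism $B\to B'$ is the cofibre of the composite inflation $K\to A\to B$, hence is a deflation. Together with their duals, these are the axioms.

Let $\K$ be the homotopy category of the stable hull, and let $F$ extend the inclusion $\mathscr H\to\mathscr C$. The first part of (a) is full faithfulness on mapping spaces. Each element of $\Hom_\K(C,A[1])$ comes from an exact sequence of $\mathscr H$, and each exact sequence gives such an element. So $F$ maps this group onto $\FF(C,A)$. If an element maps to zero, its deflation splits in $\h$, so it is zero. This proves (a).

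In the homotopy category of $\mathscr P$, the group $\Hom(A,C[i])$ is zero for $i>0$ and equals $\Hom_\C(A,C[i])$ for $i\le0$. For $W\in\W$ and an $\FF$-triangle $A\to B\to C\dashrightarrow$, the maps $\Hom(W,B)\to\Hom(W,C)$ and $\Hom(B,W)\to\Hom(A,W)$ are surjective. So the long exact sequences of $\C$ for $\Hom(W,-)$ and $\Hom(-,W)$ remain exact when their terms of positive degree are replaced by zero. Hence $W$ is left and right orthogonal to all shifts of the total cofibre. Morphisms from or to $W$ are therefore unchanged in the quotient, and (b) follows.

Finally, in $\mathscr P$ an extension in $\h[i]*\h[j]$ splits when $i\ge j$. So every iterated extension of shifts of $\h$ can be arranged in increasing order. This gives (c) for $\mathscr P$, hence for $\K$.
\end{proof}

Let $\langle\W\rangle$ be the triangulated subcategory of $\K$ generated by $\W$, and put $\D=\K/\langle\W\rangle$. This is again topological. Call $M\in\K$ \emph{good} if
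\begin{itemize}
\item[(i)] $FM\in\Y$;
\item[(ii)] $F$ is bijective on $\Hom_\K(A[j],M)$ for $A\in\h$ and $j\ge0$;
\item[(iii)] $\Hom_\K(\W,M[i])=0$ for $i>0$.
\end{itemize}
Objects of $\h$ are good. Suppose that $M'\to B\xr{q}M\to M'[1]$ is a triangle with $B\in\h$ and $M$ good, and that its image under $F$ is an $\EE_\W$-triangle. Then $M'$ is good. Indeed, (i) follows from the dual of Lemma \ref{cone}, and (ii) from the five lemma. Condition (iii) follows from the long exact sequence, since $\Hom_\K(W,q)$ is surjective for $W\in\W$.

\begin{lem}\label{homs}
For $A\in\h$ and $M$ good,
\[\Hom_\D(A[j],M)\cong\begin{cases}\uHom(A,\Omega^jFM)&\text{if }j\ge0,\\ \Hom_\K(A[j],M)&\text{if }j<0.\end{cases}\]
For $j\le0$, the isomorphism is induced by the quotient functor $\K\to\D$.
\end{lem}

\begin{proof}
Put $M_0=M$. Using (ii), lift the deflations of (H2) successively to triangles
\[M_{m+1}\to W_m\to M_m\to M_{m+1}[1]\]
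with $W_m\in\W$. Each $M_m$ is good, and $FM_m\cong\Omega^mFM$. The morphisms in the sequence $M_0\to M_1[1]\to M_2[2]\to\cdots$ have cones in $\langle\W\rangle$.

By (iii), each $P\in\langle\W\rangle$ satisfies $\Hom_\K(P,M_m[m])=0$ for $m\gg0$. Thus, given $M\to N$ with cone in $\langle\W\rangle$, the morphism $M\to M_m[m]$ factors uniquely through it for $m\gg0$. The sequence is therefore cofinal among such morphisms, and
\[\Hom_\D(A[j],M)=\varinjlim_m\Hom_\K(A[j],M_m[m]).\]
The transition map from step $m$ to step $m+1$ lies in an exact sequence between $\Hom_\K(A[j],W_m[m])$ and $\Hom_\K(A[j],W_m[m+1])$. By Lemma \ref{hull}(b), it is bijective for $m>j$, which settles the case $j<0$. For $m=j\ge0$ it is surjective. By (ii), its source is $\Hom_\B(A,\Omega^jFM)$. Its kernel consists of the morphisms factoring through $W_j$, which are all the morphisms factoring through $\W$.
\end{proof}

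\begin{thm}\label{real}
The category $\D$ has two $t$-structures with $\D_1^{\ge1}\subseteq\D_2^{\ge0}$ such that $\h\to\D$ induces an equivalence of extriangulated categories
\[\uh\simeq\D_1^{\le0}\cap\D_2^{\ge0}.\]
The heart is $n$-truncated if and only if $\D_1^{\le0}\subseteq\D_2^{\le n-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{homs} for $j=0,-1$ and Lemma \ref{hull}(a), $\uh$ is equivalent, as an extriangulated category, to an extension closed subcategory $\G$ of $\D$. Let $\D_1^{\le0}$ be the extension closure of $\bigcup_{j\ge0}\G[j]$, and $\D_2^{\ge0}$ that of $\bigcup_{j\le0}\G[j]$. Put
\[\R=\{N\in\D_2^{\ge0}\mid\Hom_\D(\D_1^{\le0},N)=0\}.\]
This subcategory is closed under extensions and under $[-1]$.

\smallskip
\emph{Step 1. The cocone of every morphism in $\G$ lies in $\G*\R$.}
By the dual of Proposition \ref{fact}(2), the morphism is a deflation followed by some $\underline v$. Here $T\to B'\xr{v}B\dashrightarrow$ is an $\EE_\W$-triangle with $B',B\in\h$ and $\uHom(\X,T)=0$. The cocone $M$ of $v$ in $\K$ is good, and $FM\cong T$. For $A\in\h$ and $j\ge0$, Lemmas \ref{homs} and \ref{adj} give
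\[\Hom_\D(A[j],M)\cong\uHom(A,\Omega^jT)\cong\uHom(\Sigma^jA,T)=0.\]
Also $M\in\G[-1]*\G$, so $M\in\R$. The cocone of a deflation lies in $\G$, and the octahedral axiom finishes the step.

\smallskip
\emph{Step 2. We have $\G[-m]*\cdots*\G\subseteq\G*\R$ for all $m\ge0$.}
We use induction on $m$, the case $m=0$ being trivial. An object $Z$ of the left side is the cocone of a morphism $\varphi:A\to Z'$ with $A\in\G$ and $Z'\in\G[1-m]*\cdots*\G$. By induction there is a triangle $B\to Z'\to N\to B[1]$ with $B\in\G$ and $N\in\R$. As $\Hom_\D(A,N)=0$, the morphism $\varphi$ lifts to $f:A\to B$. By the octahedral axiom, $Z$ is an extension of $N[-1]$ by the cocone of $f$. Step 1 gives $Z\in\G*\R*\R=\G*\R$.

\smallskip
\emph{Step 3. The two $t$-structures.}
By Lemma \ref{hull}(c) and Step 2, each object of $\D$ lies in $\G*\R*(\G[1]*\cdots*\G[m])$ for some $m$. Extensions in $\R*(\G[1]*\cdots*\G[m])$ split, since $\Hom_\D(\G[j],\R[1])=0$ for $j\ge1$. So the object lies in $(\G*\cdots*\G[m])*\R$. Hence $\D_1^{\le0}$ and $\D_1^{\ge1}:=\R$ form a $t$-structure, and $\D_1^{\ge1}\subseteq\D_2^{\ge0}$ by definition. By the uniqueness of truncation triangles, $\D_1^{\le0}=\bigcup_m\G*\cdots*\G[m]$.

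The properties in Lemma \ref{hull} are self-dual. The dual argument therefore shows that $\D_2^{\ge0}$ is the coaisle of a $t$-structure, and that it equals $\bigcup_m\G[-m]*\cdots*\G$. By Step 2, the first truncation $\tau_1^{\le0}$ sends $\D_2^{\ge0}$ into $\G$. Thus $\D_1^{\le0}\cap\D_2^{\ge0}=\G$.

\smallskip
Finally, $\Hom_\D(A[j],C)\cong\uHom(\Sigma_\h^jA,C)$ for $A,C\in\h$ and $j\ge0$. So $\Sigma_\h^n=0$ if and only if $\Hom_\D(\D_1^{\le-n},\D_2^{\ge0})=0$. This says that $\D_1^{\le0}\subseteq\D_2^{\le n-1}$.
\end{proof}

\begin{cor}\label{class}
Up to equivalence of extriangulated categories, the following classes coincide:
\begin{itemize}
\item[(1)] hearts of linked pairs on topological extriangulated categories;
\item[(2)] hearts of heart triples in topological extriangulated categories;
\item[(3)] intersections $\D_1^{\le0}\cap\D_2^{\ge0}$ for two $t$-structures with $\D_1^{\ge1}\subseteq\D_2^{\ge0}$ on a topological triangulated category.
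\end{itemize}
\end{cor}

\begin{proof}
Theorems \ref{main} and \ref{real} show that (1) is contained in (2), and (2) in (3). Given $t$-structures as in (3), take $(\s,\T)=(\D_1^{\le-1},\D_1^{\ge1})$ and $(\U,\V)=(\D_2^{\le-1},\D_2^{\ge1})$. Then $\s\cap\T=\U\cap\V=0$ and $\Hom(\U,\T)=0$. So the pair is linked, $\W=0$, $\B^-=\D_1^{\le0}$ and $\B^+=\D_2^{\ge0}$.
\end{proof}

\begin{rem}
The enhancement is used only in Lemma \ref{hull}. For twin pairs it is unnecessary, by Corollary \ref{twin} and the theory of quasi-abelian categories \cite{Sc,BV}. We do not know whether it can be removed in general.
\end{rem}

\section{Applications}

We first treat ideal quotients of the whole category. A subcategory $\W$, closed under direct summands, is \emph{strongly functorially finite} if every object has a left $\W$-approximation which is an inflation and a right $\W$-approximation which is a deflation. It is \emph{hereditary-like} if their cones and cocones can be chosen in $\W$ (in \cite{LLZ} it is also assumed that $\W\neq\B$).

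\begin{cor}
If $\W$ is strongly functorially finite in $\B$, then $\B/\W$ is quasi-triangulated. Its extriangulated structure is exact if and only if $\W$ is hereditary-like, and then $\B/\W$ is quasi-abelian.
\end{cor}

\begin{proof}
The triple $(\B,\W,\B)$ is a heart triple, with $U=0$ in (H3) and $T=0$ in (H4). Here $\Sigma_\h=\Sigma$ and $\Omega_\h=\Omega$, and these functors vanish exactly when $\W$ is hereditary-like. Apply Theorem \ref{triple} and Lemma \ref{largest}(2).
\end{proof}

The implication from hereditary-like to quasi-abelian is the first main theorem of \cite{LLZ}.

Next we treat the inclusion opposite to the twin condition. The pairs in the next corollary are the concentric twin cotorsion pairs of \cite{N3}, read in reverse order.

\begin{cor}\label{conc}
If $\U\subseteq\s$ and $\s\cap\T=\U\cap\V$, then $((\s,\T),(\U,\V))$ is linked. Hence its heart is quasi-triangulated.
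\end{cor}

\begin{proof}
Conditions (L1) and (L2) are immediate. A morphism from $\U\subseteq\s$ to $\T$ factors through $\s\cap\T\subseteq\W$, which is (L3).
\end{proof}

Now let $\B$ have enough projectives and enough injectives; this includes triangulated categories. The higher extension groups $\EE^i$ are then defined and have long exact sequences \cite[Section 5]{LN}.

\begin{thm}\label{higher}
Let $(\s,\T)$ and $(\U,\V)$ be cotorsion pairs with $\s\cap\T=\U\cap\V$. Suppose that
\[\U=\{X\mid\EE^i(X,\T)=0\text{ for }1\le i\le n\},\qquad\T=\{Y\mid\EE^i(\U,Y)=0\text{ for }1\le i\le n\}.\]
Then the heart of $((\s,\T),(\U,\V))$ is abelian $n$-truncated.
\end{thm}

\begin{proof}
We have $\U\subseteq\s$, so the pair is linked by Corollary \ref{conc}. Let $X\in\B^-$ and $T\in\T$. Since $\W\subseteq\U$, the triangle $X\to W^X\to\Sigma X\dashrightarrow$ gives $\EE^i(X,T)\cong\EE^{i+1}(\Sigma X,T)$ for $1\le i<n$. Iterating,
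\[\EE^i(\Sigma^{n-1}X,T)\cong\EE(\Sigma^{n-i}X,T)\qquad(1\le i\le n).\]
For $i<n$ the right side vanishes, as $\Sigma^{n-i}X\in\s$. For $i=n$ it is $\EE(X,T)$. So $\Sigma^{n-1}X\in\U$ if and only if $X\in\s$. This statement and its dual are the hypotheses of Proposition \ref{abelian}.
\end{proof}

\begin{exm}\label{ncot}
Let $(\U,\T)$ be an $n$-cotorsion pair on a triangulated category $\B$ \cite{HZ}. Thus $\U$ and $\T$ are closed under direct summands, $\Hom(\U,\T[i])=0$ for $1\le i\le n$, and
\[\B=\U*\T[1]*\cdots*\T[n]=\U[-n]*\cdots*\U[-1]*\T.\]
Put $\s=\add(\U[1-n]*\cdots*\U)$ and $\V=\add(\T*\cdots*\T[n-1])$. Then $(\s,\T)$ and $(\U,\V)$ are cotorsion pairs, which gives the two orthogonality conditions of Theorem \ref{higher}. Every morphism from $\U$ to $\V$ factors through $\T$, so $\U\cap\V=\W$. Dually $\s\cap\T=\W$. By the last assertion of Lemma \ref{orth} and its dual,
\[\h=(\U[-n]*\cdots*\U[-1]*\W)\cap(\W*\T[1]*\cdots*\T[n]).\]
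Theorem \ref{higher} shows that $\h/\W$ is abelian $n$-truncated, as in the main theorem of \cite{MNO}.
\end{exm}

\begin{exm}
Let $\M$ be an $(n+1)$-cluster tilting subcategory of an extriangulated category $\B$ with enough projectives and enough injectives. By \cite[Section 5]{LN}, there are cotorsion pairs $(\s,\M)$ and $(\M,\V)$. They satisfy the hypotheses of Theorem \ref{higher} with $\W=\M$, and Lemma \ref{orth} gives $\B^-=\B^+=\B$. Hence $\B/\M$ is abelian $n$-truncated.
\end{exm}

\end{document}
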